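# One lemma for the access and bandwidth bounds of MDS storage codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamo, Wang and Bruck proved three upper bounds on the number $k$ of systematic nodes in an MDS code with $r$ parities, node capacity $l$ and optimal repair. The bounds cover general codes, codes with diagonal encoding matrices, and optimal-access codes, and each was proved by a different technique. We deduce all three, in a few sentences each, from the injectivity of one linear map. The same lemma gives a short proof of the new general bound $k\le 2r\log_r l$. This improves the bound of Alrabiah and Guruswami by a factor of order $\log r$, and is within a factor of 2 of the known construction.

## 1. The theorem

Let $\mathbb F$ be any field, let $r\ge2$ divide $l$, and let $V=\mathbb F^l$ be the space of row vectors. Matrices act on $V$ from the right.

We use the model of [1, §II]. A linear $(k+r,k,l)$ MDS code stores columns $a_1,\dots,a_k$ of length $l$ in its systematic nodes. Parity node $i\in\{1,\dots,r\}$ stores $\sum_t B_{i,t}a_t$. The MDS property makes each *encoding matrix* $B_{i,t}$ invertible, and we use nothing else about it.

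To repair node $m$, parity $i$ sends $l/r$ linear combinations of its symbols. Their coefficient vectors span a *repairing subspace* $S_{i,m}\subseteq V$ of dimension $l/r$. The code has *optimal bandwidth* if these subspaces can be chosen so that, for every $m$,

$$
S_{1,m}B_{1,t}=\dots=S_{r,m}B_{r,t}\quad(t\ne m),
\qquad\qquad
\bigoplus_{i=1}^r S_{i,m}B_{i,m}=V. \tag{R}
$$

The first condition says that node $t$ can cancel its contribution by sending $l/r$ symbols. The second says that what remains determines $a_m$.

The code has *optimal access* if, in addition, every repairing subspace is spanned by unit vectors. The repairing subspaces are *constant* if $S_{i,m}=S_m$ does not depend on $i$.

**Theorem 1** (Tamo–Wang–Bruck [1, Theorems 4, 9 and 13]). *Consider an optimal-bandwidth $(k+r,k,l)$ MDS code with constant repairing subspaces.*

- **(a)** *Always, $k\le l\binom{l}{l/r}$.*
- **(b)** *If the encoding matrices are diagonal, then $k\le\log_r l$.*
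- **(c)** *If the code has optimal access, then $k\le r\log_r l$.*

*For arbitrary repairing subspaces, the same bounds hold with $k-1$ in place of $k$.*

When $l$ is a power of $r$ and the field is large enough, (b) and (c) are attained by constructions cited in [1]. Under the same conditions there are optimal-bandwidth codes with $k=(r+1)\log_r l$ [2], so (c) separates access from bandwidth.

## 2. Previous proofs and what is new

**The general bound.** The proof of (a) in [1] uses linearly independent determinantal polynomials. Goparaju, Tamo and Calderbank [3, §III] gave a very short proof of $k\le l^2$ using linear independence of matrices. They also proved $k=O(r\log^2 l)$. Huang, Parampalli and Xian [4] refined both results.

The best previous asymptotic bound I know is due to Alrabiah and Guruswami [5] (see also [6]):

$$
k\le \frac{2\ln l}{\ln\frac{r^2}{r^2-r+1}}. \tag{AG}
$$

This is about $2r\ln l$ for large $r$. They left open the gap of order $\log r$ between (AG) and the construction in [2].

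**The diagonal bound.** The only proof of (b) I know is the original one. It partitions the coordinates by eigenvalues, decomposes each repairing subspace along a meet of these partitions, bounds block sizes by a rank computation, and ends with a conditional entropy argument.

**The access bound.** The proof of (c) in [1] bounds all intersections of repairing subspaces by induction and then counts incidences. Balaji, Vajha and Kumar [6] extend this method to the repair of all nodes.

**What is new.** The first contribution is a single short proof of all of Theorem 1 (§3). It needs no determinants, eigenspaces, partitions, entropy or intersection estimates.

The largest saving is in (b), where three lemmas and the entropy argument are replaced by the fact that diagonal matrices commute. Parts (a) and (c) already had short proofs, and the gain there is that they no longer need arguments of their own. Our deduction of (a) is a compressed form of the argument in [3], and (c) keeps the pigeonhole step of [1].

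The second contribution is a stronger general bound (§4).

**Theorem 2.** *Every optimal-bandwidth $(k+r,k,l)$ MDS code with constant repairing subspaces satisfies*

$$
r^{\lceil k/r\rceil}\le l^2,\qquad\text{and hence}\qquad k\le 2r\log_r l .
$$

*For arbitrary repairing subspaces, the same holds with $k-1$ in place of $k$.*

**Borrowed ideas.** The chain of stabilizers used below comes from [5]. For the full matrix algebra and $U=S_t$, our lemma is essentially [5, Corollary 6]. Comparing components in a direct sum is also the basic step in [3, 4]. The new point is to let both the algebra $A$ and the subspace $U$ vary. No result from these papers is assumed in the proofs.

## 3. Proof of Theorem 1

We treat constant repairing subspaces here. The short reduction to this case is in §5.

Put $C_{i,t}=B_{i,t}B_{r,t}^{-1}$. These matrices are invertible, and they are diagonal if the $B_{i,t}$ are. Condition (R) becomes

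$$
S_mC_{i,t}=S_m\qquad(m\ne t), \tag{1}
$$

$$
S_tC_{1,t}\oplus\dots\oplus S_tC_{r,t}=V. \tag{2}
$$

Let $A$ be the algebra of diagonal $l\times l$ matrices in part (b), and the algebra of all $l\times l$ matrices otherwise. Define

$$
A_t=\{X\in A:\ S_mX\subseteq S_m\ \text{ for } m=1,\dots,t\}.
$$

Each $A_t$ is an algebra, and $A=A_0\supseteq A_1\supseteq\dots\supseteq A_k\ni I$.

For a subspace $U\subseteq V$, let $A_t|_U$ be the space of maps $U\to V$ obtained by restricting members of $A_t$ to $U$. Put

$$
d_t(U)=\dim A_t|_U .
$$

This number is nonincreasing in $t$. It is at least 1 when $U\neq0$, because $I\in A_t$.

**Lemma.** *If $U\subseteq S_t$, then $d_{t-1}(U)\ge r\,d_t(U)$.*

*Proof.* By (1), each $C_{i,t}$ lies in $A_{t-1}$. Hence

$$
(X_1,\dots,X_r)\longmapsto X_1C_{1,t}+\dots+X_rC_{r,t}
$$

is a linear map from $(A_t|_U)^r$ to $A_{t-1}|_U$. It is injective: for $u\in U$ we have $uX_i\in S_t$, so by (2) the vector $\sum_i uX_iC_{i,t}$ determines each $uX_iC_{i,t}$, and therefore each $uX_i$. ∎

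**Proof of (a).** The lemma with $U=S_t$ shows that $A_t\ne A_{t-1}$. Hence $k<\dim A=l^2\le l\binom{l}{l/r}$. ∎

**Proof of (b).** A diagonal matrix that vanishes on $S_t$ commutes with each $C_{i,t}$, so it vanishes on each $S_tC_{i,t}$, and is zero by (2). Thus restriction to $S_t$ is injective on $A$, and the lemma with $U=S_t$ reads $\dim A_{t-1}\ge r\dim A_t$. Hence $l=\dim A_0\ge r^k$. ∎

**Proof of (c).** Each $S_t$ contains $l/r$ of the $l$ unit vectors, so some unit vector $e$ lies in at least $k/r$ of the $S_t$. For $U=\langle e\rangle$ we have

$$
l=d_0(U)\ge d_1(U)\ge\dots\ge d_k(U)\ge1 .
$$

By the lemma, at least $k/r$ of these steps lose a factor of $r$ or more. Hence $l\ge r^{k/r}$. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. Let $A$ be the algebra of all $l\times l$ matrices.

We follow the proof of (c). In general no nonzero vector need lie in $k/r$ of the repairing subspaces, so we use a linear substitute for "lying in at least $j$ of $S_1,\dots,S_t$". For $j\in\mathbb Z$ define

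$$
F_0^j=\begin{cases}V,& j\le0,\\ 0,& j>0,\end{cases}
\qquad\qquad
F_t^j=F_{t-1}^j+\bigl(F_{t-1}^{j-1}\cap S_t\bigr).
$$

This is the familiar recursion for threshold functions, with sum and intersection in place of "or" and "and". By induction on $t$, the spaces $F_t^j$ decrease as $j$ grows, equal $V$ for $j\le0$, and vanish for $j>t$.

When $t$ is fixed, write $F^j=F_{t-1}^j$ and $G^j=F^j\cap S_t$. Then

$$
F_t^j=F^j+G^{j-1},\qquad F^j\cap G^{j-1}=G^j. \tag{3}
$$

**Step 1: $F_k^J\ne0$ for $J=\lceil k/r\rceil$.** By (3),

$$
\dim F_t^j=\dim F^j-\dim G^j+\dim G^{j-1}.
$$

Summing over $j\ge1$ shows that $\sum_{j\ge1}\dim F_t^j$ grows by $\dim G^0=l/r$ at each step. Its final value is therefore $kl/r$. If $F_k^J$ were zero, that value would be at most $(J-1)l<kl/r$.

**Step 2: the quantity $\Phi_t=\sum_{j\in\mathbb Z}r^j\,d_t(F_t^j)$ is nonincreasing in $t$.** Consider the restriction map $A_t|_{F_t^j}\to A_t|_{G^{j-1}}$.

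By the lemma, its image has dimension at most $d_{t-1}(G^{j-1})/r$.

By (3), a member of its kernel is determined by its restriction to $F^j$, and that restriction vanishes on $G^j$. Since $A_t\subseteq A_{t-1}$, the kernel embeds in the kernel of the surjection $A_{t-1}|_{F^j}\to A_{t-1}|_{G^j}$. Rank–nullity now gives

$$
d_t(F_t^j)\le d_{t-1}(F^j)-d_{t-1}(G^j)+\tfrac1r\,d_{t-1}(G^{j-1}).
$$

Multiply by $r^j$ and sum over $j\in\mathbb Z$. All the series converge, because the dimensions are at most $l^2$ and vanish for $j>t$. The last two sums cancel, leaving $\Phi_t\le\Phi_{t-1}$.

**Conclusion.** Let $c=\sum_{j\le0}r^j$. By Step 1, $d_k(F_k^j)\ge1$ for every $j\le J$. By Step 2,

$$
c\,r^J\le\Phi_k\le\Phi_0=c\,l^2 . \qquad ∎
$$

## 5. Arbitrary repairing subspaces

It remains to prove the last sentence of each theorem. We use the substitution from [1, Theorem 2]. Given (R), define for $m,t\le k-1$

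$$
S_m=S_{r,m},\qquad C_{i,t}=B_{r,k}B_{i,k}^{-1}B_{i,t}B_{r,t}^{-1}.
$$

The first part of (R) with $t=k$ gives $S_mB_{r,k}B_{i,k}^{-1}=S_{i,m}$. Hence

$$
S_mC_{i,t}=S_{i,m}B_{i,t}B_{r,t}^{-1}.
$$

The two parts of (R) now give (1) and (2) for these $k-1$ nodes. The $C_{i,t}$ are invertible, and they are diagonal if the $B_{i,t}$ are. The $S_m$ are spanned by unit vectors if the code has optimal access. Sections 3 and 4 used only these properties, so they apply with $k-1$ in place of $k$. ∎

## 6. Consequences

Theorem 2 improves (AG) for every $r\ge2$. Indeed, $\ln(1+x)<x$ for $x>0$ gives

$$
r\ln\frac{r^2}{r^2-r+1}<\frac{r(r-1)}{r^2-r+1}<\min(1,\ln r).
$$

So the ratio of the bound (AG) to $2r\log_r l$ exceeds both $1$ and $\ln r$. For $r=2$, the bound drops from about $4.82\log_2 l$ to $4\log_2 l$.

Let $l$ be a power of $r$, and let $k_{\max}$ be the largest number of systematic nodes in a linear optimal-bandwidth code over a sufficiently large field. The construction in [2] and Theorem 2 give

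$$
(r+1)\log_r l\ \le\ k_{\max}\ \le\ 2r\log_r l+1 .
$$

Thus $k_{\max}=\Theta(r\log_r l)$ with absolute constants. Optimal-access codes already reach $r\log_r l$, so giving up optimal access can at most double the number of systematic nodes, up to one additional node. The sharper conjecture $k\le(r+1)\log_r l+O(1)$ of [5] is not settled here.

## References

1. I. Tamo, Z. Wang and J. Bruck, *Access vs. bandwidth in codes for storage*, arXiv:1303.3668.
2. Z. Wang, I. Tamo and J. Bruck, *Explicit MDS codes for optimal repair bandwidth*, arXiv:1411.6328.
3. S. Goparaju, I. Tamo and R. Calderbank, *An improved sub-packetization bound for minimum storage regenerating codes*, arXiv:1305.3498.
4. K. Huang, U. Parampalli and M. Xian, *Improved upper bounds on systematic-length for linear minimum storage regenerating codes*, arXiv:1610.08026.
5. O. Alrabiah and V. Guruswami, *An exponential lower bound on the sub-packetization of minimum storage regenerating codes*, arXiv:1901.05112. Preliminary version in STOC 2019.
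6. S. B. Balaji, M. Vajha and P. V. Kumar, *On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound*, arXiv:1710.05876.

Theorem and section numbers refer to the arXiv versions.
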